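# Breaking encryption schemes based on Baker maps with secret parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Baker-map cipher of Machado, Baptista and Grebogi was broken by Alvarez and Li, who read the iteration number from the ciphertext and suggested secret map parameters and masking as repairs. This paper gives ciphertext-only attacks on both repairs. For a fixed number of strips, a secret Baker map whose distance from area preservation is at least $\Delta$ is broken in time polynomial in $1/\Delta$, the number of levels and the precision $L$, from $O(\Delta^{-4}\log L)$ rounded samples. This also gives a polynomial-time ciphertext-only attack on the tent-map cipher of Habutsu et al., for which Biham needed chosen ciphertexts or exponential work. With exact arithmetic, rational maps are broken in polynomial time even if they preserve area. Finally, one masked sample reveals the iteration number of the original cipher, except with exponentially small probability.

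## 1. Introduction

Speech, radio and video begin as waveforms, and it is tempting to protect them by scrambling their amplitudes directly. Chaotic maps seem well suited to this task. An orbit depends on every digit of the parameters, so an eavesdropper is apparently obliged to guess all these digits at once.

In the scheme of [1], each sample of the signal is replaced by one of $N$ levels $q\in\{(2j-1)/(2N):1\le j\le N\}$ and paired with a sample $x$ of an encryption signal. The Baker map
$$(x,y)\mapsto\bigl(2x\bmod 1,\ (y+\lfloor 2x\rfloor)/2\bigr)\tag{1}$$
is applied $n$ times to $(x,q)$, and the second coordinate is transmitted. The key is $n$. Alvarez and Li [2] showed that double precision leaves few usable keys, and that the last nonzero bit of one exact amplitude gives $n$. The latter attack needs a public map and intact final bits. They therefore suggested giving the map secret parameters, as in [3], and adding $x$ to the ciphertext.

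We consider the following keyed map (compare [3,4]). The unit square is cut into $k\ge2$ vertical strips of widths $\pi_1,\dots,\pi_k$. The $a$th strip is sent affinely onto the horizontal strip between $F_{a-1}$ and $F_a$, where $0=F_0<\dots<F_k=1$. Thus $y$ undergoes an affine bijection
$$\phi_a:[0,1]\to[F_{a-1},F_a]\quad\text{of slope }\sigma_ap_a,\qquad p_a=F_a-F_{a-1},\quad\sigma_a=\pm1.$$
The map preserves area when $\pi=p$. All of $n,F,\sigma,\pi$ are secret. If $w=w_1\cdots w_n$ lists the strips visited, from last to first, the exact ciphertext is
$$\phi_w(q)=\phi_{w_1}\circ\dots\circ\phi_{w_n}(q).\tag{2}$$
We write $p_w,\pi_w,\sigma_w$ for the products along $w$.

The plaintext is an arbitrary fixed sequence. The encryption signal is taken to be ideal, with independent uniform samples, so all letters are independent with law $\pi$. The number $k$ and a bound $\rho>0$ with $p_a,\pi_a\ge\rho$ are fixed. The symbols $C$ and $O(\cdot)$ denote constants depending only on $\rho$, and $C$ may change from line to line.

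The closest earlier work on secret parameters concerns the cipher of Habutsu et al. [5], which is (2) with $k=2$, $\sigma=(1,-1)$ and $\pi=(\frac12,\frac12)$. Biham [6] gave a chosen-ciphertext attack on it, and a known-plaintext attack of complexity $2^{38}$, about $2^{n/2}$, at the proposed $n=75$. We know of no earlier polynomial-time attack by a passive observer. Later work has described the digital Baker map as a graph [7], attacked the image cipher of [3] with chosen ciphertexts [8], and estimated parameters from known symbolic sequences [9].

The uneven distribution of the ciphertext was already noticed in [5], and fitting affine maps to the moments of such a distribution is classical [10]. However, moments computed from $m$ samples have errors of order $m^{-1/2}$, whereas decryption requires an error exponentially small in $n$.

Section 2, the core of the paper, reaches this accuracy with logarithmically many samples. Section 3 treats exact arithmetic and Section 4 treats masking. Section 5 discusses the countermeasures that these attacks leave open, and Section 6 concludes.

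## 2. Digit-by-digit leakage of the secret parameters

When area is not preserved, the bias of the ciphertext reappears at every depth of the decryption. A rough key can then be tested, and improved, at the depth where it begins to fail.

Let the observed sample be $c=\phi_w(q)+e$, given to $O(L)$ bits, where $e$ is an arbitrary rounding or channel error with $|e|\le\eta=2^{-L}$. The points $\phi_w(q)$ are the centres of *cells* of length $p_w/N$ which tile $[0,1]$. To decrypt is to find the cell containing $c$. The receiver therefore needs $\eta\le p_{\min}^n/(2N)$, and we assume just one bit more.

**Theorem 1.** *Let $\max_a|\pi_a-p_a|\ge\Delta$, where $0<\Delta\le\frac12$, and let $\eta\le p_{\min}^n/(4N)$. For $0<\varepsilon<\frac12$, take $m=\lceil C\Delta^{-4}\log(L/\varepsilon)\rceil$ ciphertext samples. In time polynomial in $L$, $N$, $1/\Delta$ and $m$, one can compute a list of at most $L^2N^{k-1}\Delta^{-C}$ keys. With probability at least $1-\varepsilon$, one of them decrypts every possible ciphertext correctly.*

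The attack makes several guesses, all of which are enumerated. We follow the run in which they are correct.

### 2.1 Effect of a parameter error

An estimate $\hat F$ is called *$\delta$-accurate* if it has the correct signs and $|\hat F_a-F_a|\le\delta$ for all $a$, with $\hat F_0=0$ and $\hat F_k=1$. Hats denote objects built from it. Let $\delta\le\rho/4$, so that $\rho/2\le\hat p_a\le\gamma:=1-\rho/2$.

On $[0,1]$ we have $|\phi_a(y)-\hat\phi_a(y')|\le\delta+(1-\rho)|y-y'|$. By induction, for every word $w$ and every $y\in[0,1]$,
$$|\phi_w(y)-\hat\phi_w(y)|\le\delta/\rho,\qquad |p_w-\hat p_w|\le2\delta/\rho.\tag{3}$$

Near a break point, the error is governed by that break point alone. Fix $r$ with $(2r+1/\rho)\gamma^{r-1}\le1/8$. For $1\le a<k$, let $u^a$ be the word of length $r$ whose interval $\phi_{u^a}[0,1]$ has left endpoint $F_a$. This word depends only on $k$ and the signs, and so does the point $y_*\in\{0,1\}$ which it sends to $F_a$. For $w=u^av$,
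$$\phi_w(y)=F_a+p_{u^a}|\phi_v(y)-y_*|,$$
and the same holds with hats. Since $|p_{u^a}-\hat p_{u^a}|\le2r\gamma^{r-1}\delta$, Eq. (3) gives
$$\bigl|\phi_w(y)-\hat\phi_w(y)-(F_a-\hat F_a)\bigr|\le\delta/8\qquad\text{if $w$ begins with }u^a.\tag{4}$$

### 2.2 A function that detects small displacements

Let $\nu$ be the probability measure on $[0,1]$ that is invariant under applying $\phi_a$ with probability $\pi_a$ [11]. If a continuous function $g$ vanishes outside $(0,1)$, then
$$\int g\circ\phi_b^{-1}\,d\nu=\pi_b\int g\,d\nu,\tag{5}$$
because only the branch $b$ reaches $\phi_b(0,1)$.

Choose $b$ with $|\pi_b-p_b|\ge\Delta$. Let $\beta(y)=y(1-y)$ on $[0,1]$ and $\beta=0$ elsewhere, and put
$$\psi(y)=\int_{-\infty}^y\Bigl(\frac{\beta(\phi_b^{-1}(t))}{p_b}-\beta(t)\Bigr)dt,\qquad \Psi=\psi\circ\phi_b^{-1}-\pi_b\psi.$$
Both functions are continuously differentiable and vanish outside $(0,1)$. The functions $\Psi$ and $\Psi'$ are bounded by $C$ and are $C$-Lipschitz. Applying (5) to $\psi$, $\psi'$ and $\beta$ gives
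$$\int\Psi\,d\nu=0,\qquad \Gamma:=\int\Psi'\,d\nu=\pi_b\Bigl(\frac{\sigma_b}{p_b}-1\Bigr)\Bigl(\frac{\pi_b}{p_b}-1\Bigr)\int\beta\,d\nu.$$
The interval of the two-letter word that ends at $F_1$ lies in $[\rho^2,1-\rho]$ and has mass at least $\rho^2$. Hence $\int\beta\,d\nu\ge\rho^5$ and $|\Gamma|\ge\rho^7\Delta$.

Set $K=\lceil C_0/\Delta\rceil$ and $\delta_0=K^{-3}$, where $C_0$ is a large constant to be chosen. The attacker guesses $b$, the signs $\sigma_a$, the sign of $\Gamma$, and values of $F$ and $\pi_b$ to within $\delta_0$. There are at most $\Delta^{-C}$ such guesses.

Let $\tilde\Psi$ be built from the guessed values by the same formulas. It has the same regularity as $\Psi$ and also vanishes outside $(0,1)$. Since $\beta$ is Lipschitz, $\tilde\Psi-\Psi$ and $\tilde\Psi'-\Psi'$ are uniformly $O(\delta_0)$.

Let $s$ be the least integer with $(1-\rho)^s\le\delta_0$, and let $v$ be a random word of fixed length at least $s$. If $Z$ has law $\nu$ and is independent of $v$, then $\phi_v(Z)$ has law $\nu$ and lies within $\delta_0$ of $z=\phi_v(q)$. Hence, for every $q\in[0,1]$,
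$$\mathbb E\,\tilde\Psi(z)=O(\delta_0),\qquad \mathbb E\,\tilde\Psi'(z)=\Gamma+O(\delta_0).\tag{6}$$

### 2.3 Refining the estimate

**Proposition 2.** *Let $\max_a|\pi_a-p_a|\ge\Delta$, and let the plaintext values be arbitrary in $[0,1]$. Suppose that $n$ is given, together with a number $\lambda\in[\eta,1]$ such that $\Pr(p_w\le\lambda)\ge\frac12$. From $m$ samples, with $m$ as in Theorem 1, one can compute $\Delta^{-C}$ estimates in time polynomial in $n$, $L$, $1/\Delta$ and $m$. With probability at least $1-\varepsilon/2$, one of them is $\Delta^{-C}\lambda$-accurate.*

*Proof.* Put $\delta_*=\rho^{-r-s}\lambda$, so that $\delta_*\le\Delta^{-C}\lambda$. Let $\hat F$ be a fixed $\delta$-accurate estimate with $\delta_*\le\delta\le\delta_0$. Since $\lambda\ge\rho^n$, we have $n>r+s$. Also $\eta\le\rho^s\delta\le\delta/K$.

*The statistic.* Let $U_a$ be the set of words $u$ that begin with $u^a$, have length at most $n-s$, and satisfy $\hat p_u\le K\delta$ while no shorter prefix does. For these words, $\rho K\delta/2<\hat p_u\le K\delta$. Define
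$$f_a(y)=\sum_{u\in U_a}\sigma_u\,\hat p_u\,\tilde\Psi\bigl(\hat\phi_u^{-1}(y)\bigr).\tag{7}$$
The terms vanish outside the disjoint intervals $\hat\phi_u(0,1)$, so $f_a(c)$ is evaluated by at most $n$ steps of trial decryption. Moreover $|f_a|\le CK\delta$, $|f_a'|\le C$, and $f_a'$ is $C/(K\delta)$-Lipschitz on the whole line. Therefore
$$f_a(y+h)=f_a(y)+f_a'(y)h+O(\delta/K)\qquad\text{for }|h|\le\delta/\rho.\tag{8}$$

*Its expectation.* Suppose first that $w=uv$ with $u\in U_a$. Put $z=\phi_v(q)$ and $h_u=\phi_u(0)-\hat\phi_u(0)$. The length of $u$ is $O(\log(1/\delta))$, and each ratio $p_j/\hat p_j$ is $1+O(\delta)$. Since $\delta\le K^{-3}$,
$$|p_u-\hat p_u|\le CK\delta^2\log(1/\delta)\le C\delta/K.$$
Thus $\phi_w(q)=\hat\phi_u(z)+h_u+O(\delta/K)$, and (3) and (8) give
$$f_a(\phi_w(q))=\sigma_u\hat p_u\tilde\Psi(z)+\tilde\Psi'(z)h_u+O(\delta/K).$$
Given $u$, the word $v$ is random and has length at least $s$. By (6), the conditional expectation is $\Gamma h_u+O(\delta/K)$.

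Suppose next that $w$ has no prefix in $U_a$. Then $\hat\phi_w(q)$ lies in none of the open intervals $\hat\phi_u(0,1)$, so $f_a$ and $f_a'$ vanish there. Now (3) and (8) give $f_a(\phi_w(q))=O(\delta/K)$. Together, the two cases yield
$$\mathbb E\,f_a(\phi_w(q))=\Gamma\sum_{u\in U_a}\pi_uh_u+O(\delta/K),\tag{9}$$
where the implied constant does not depend on $C_0$.

*The weight of $U_a$.* Overwriting the first $r$ letters of a random word with $u^a$ changes $p_w$ by a factor between $\rho^r$ and $\rho^{-r}$. So, with probability at least $\rho^r/2$, the word $w$ begins with $u^a$ and has $p_w\le\rho^{-r}\lambda$. Its prefix $w'$ of length $n-s$ then has $p_{w'}\le\delta_*\le\delta$, and (3) gives $\hat p_{w'}\le K\delta$ for large $C_0$. Also $\hat p_{u^a}\ge(\rho/2)^r>K\delta$ for large $C_0$. Hence $w$ has a prefix in $U_a$, and $\sum_{u\in U_a}\pi_u\ge\rho^r/2$.

*The sign test.* Suppose $|F_a-\hat F_a|\ge\delta/2$. By (4), every $h_u$ has the sign of $F_a-\hat F_a$ and modulus at least $3\delta/8$. The main term in (9) is then at least $\frac3{16}\rho^{r+7}\Delta\delta$ in modulus. The error $e$ changes $f_a$ by at most $C\eta=O(\delta/K)$. Fix $C_0$ so large that this change and the remainder in (9) add up to at most half of that lower bound.

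The values $f_a(\phi_w(q))$ for the $m$ samples are independent and bounded by $CK\delta$. By Hoeffding's inequality [12], the sum $\sum_if_a(c_i)$ has the sign of $\Gamma\cdot(F_a-\hat F_a)$, except with probability
$$2\exp\bigl(-m\Delta^2/(CK^2)\bigr)\le2\exp(-m\Delta^4/C).\tag{10}$$

*The iteration.* Move each $\hat F_a$ by $\delta/4$ in the indicated direction, and round it to a multiple of $\delta/8$. If its error was at least $\delta/2$, the direction is correct. If it was smaller, the direction is immaterial. In both cases the new error is at most $3\delta/4+\delta/16<7\delta/8$. Start from the guess with $\delta=\delta_0$, and repeat with $7\delta/8$ in place of $\delta$ for as long as $\delta\ge\delta_*$.

There are $O(L)$ steps. At each one, at most $15^{k-1}$ points of the current grid have the required accuracy, and this set does not depend on the samples. A union bound on (10) over all these points allows the same $m$ samples to be used throughout. The total failure probability is at most $\varepsilon/2$. ∎

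### 2.4 Completing the key

We now prove Theorem 1. Any estimate of accuracy $\rho p_{\min}^n/(16N)$ decrypts correctly. Indeed, by (3), $c$ is within $\frac5{16}p_{\min}^n/N$ of $\hat\phi_w(q)$, and the estimated cell has half-length at least $\frac7{16}p_{\min}^n/N$. If $n<r$, a grid of $CN^{k-1}$ points contains such an estimate, so assume $n\ge r$.

Guess $n\le L$, and guess the power of two $\lambda$ for which a median of $p_w$ lies in $(\lambda/2,\lambda]$. There are at most $L^2$ choices. Apply Proposition 2, and surround each estimate with a grid of $(N\Delta^{-C})^{k-1}$ points, so that one point is accurate to
$$\delta_1=\rho^{r+1}\lambda/(28N).$$
If $\delta_1<\eta$, this point is already $3\eta$-accurate. Otherwise we reach that accuracy as follows.

Decrypt each sample with this estimate, obtaining a word $\hat w$ and a level $\hat q$. Call the sample *reliable* if
$$|c-\hat\phi_{\hat w}(\hat q)|\le2\delta_1/\rho\qquad\text{and}\qquad\hat p_{\hat w}\ge12N\delta_1/\rho.$$
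For a reliable sample, (3) puts $\phi_w(q)$ within $4\delta_1/\rho$ of $\phi_{\hat w}(\hat q)$. The true cell around the latter point has half-length at least $5\delta_1/\rho$. Hence $(\hat w,\hat q)=(w,q)$.

Conversely, (3) shows that every sample with $p_w\ge14N\delta_1/\rho=\rho^r\lambda/2$ is reliable. By the overwriting argument above, a word satisfies this bound and begins with $u^a$ with probability at least $\rho^r/2$. Except with probability $\varepsilon/2$, we therefore obtain for every $a$ a sample $c^a$ with known level $q^a$ and known word $w^a$ beginning with $u^a$.

Now update all coordinates simultaneously by
$$\hat F_a\leftarrow\hat F_a+c^a-\hat\phi_{w^a}(q^a),\tag{11}$$
rounding to multiples of $\eta$. By (4), each update turns accuracy $\delta$ into accuracy $\delta/8+2\eta$. After $L$ updates the estimate is $3\eta$-accurate. A last grid of constant size contains a point of accuracy $\rho\eta/4\le\rho p_{\min}^n/(16N)$. Multiplying the numbers of guesses and grid points gives the stated list size. ∎

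As in the exhaustive search of [2], the candidates are told apart by trial decryption. For example, let the list have $\Lambda$ entries, and let the plaintext be known at $\lceil\tau^{-1}\ln(\Lambda/\varepsilon)\rceil$ random positions. By a union bound, all candidates that err on more than a fraction $\tau$ of the message are eliminated, except with probability $\varepsilon$.

### 2.5 Application to the tent-map cipher

In [5] the key is $\alpha=F_1\in[0.4,0.6]$, the number $n$ is public, and the plaintext is not confined to a few levels. Only Proposition 2 is needed. A word and its complement are equally likely, and their values of $p_w$ have product $(\alpha(1-\alpha))^n\le4^{-n}$. We may thus take $\lambda=2^{-n}$ and $L=n$. Listing the admissible keys near each estimate gives the following.

**Corollary 3.** *In the cipher of [5], let $\alpha$ be a multiple of $1/D$ for a known $D\le2^n$, let $|\alpha-\frac12|\ge\Delta$, and let the ciphertexts be accurate to $2^{-n}$. Then $O(\Delta^{-4}\log(n/\varepsilon))$ ciphertexts of unknown plaintexts yield, in polynomial time, a list of $\Delta^{-C}$ values that contains $\alpha$ with probability at least $1-\varepsilon$.*

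The size condition holds for the proposed keys of 20 decimal digits with $n=75$. The excluded keys form a fraction of about $10\Delta$ of the interval. For fixed $\Delta$ and $\varepsilon$, the attack uses $O(\log n)$ ciphertexts and polynomial time, in place of the known plaintexts and exponential work of [6].

## 3. Arithmetic determinism of the exact ciphertext

If the amplitudes are transmitted exactly, as in Section 3 of [2], preserving area does not help. The difference of two ciphertexts in the same strip carries the height of that strip as a factor.

**Theorem 4.** *Let all $F_a$ be multiples of $1/D$, let $n\ge2$, and let $2ND^n\le2^L$. From $m=2\lceil CL^4/\varepsilon\rceil$ exact ciphertext samples one can compute, in time polynomial in $m$, a list of at most $CLm^{k-1}$ keys. It contains $(n,F,\sigma)$ with probability at least $1-\varepsilon$.*

*Proof.* Write each sample as $c_i=\phi_a(z_i)$, where $a$ is the first letter of its word and $z_i\in(0,1)$. After sorting, the samples of each strip form a block. Guess the $k-1$ cuts between the blocks, the signs, and $n\le L$. It remains to find $p$.

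For a nonzero rational $t$, let $V(t)$ be the vector of exponents of the primes in $|t|$. Pair the samples in their original order. Let $I$ be the set of $i\le m/2$ with $z_{2i-1}\ne z_{2i}$, and put $W_i=V(z_{2i-1}-z_{2i})$ for $i\in I$. The numerator and denominator of this difference are at most $2^L$, so $\|W_i\|_2\le\|W_i\|_1\le2L$.

Let $J_a$ be the set of pairs whose ciphertexts are distinct and both lie in strip $a$. The attacker knows this set, and
$$V(c_{2i-1}-c_{2i})=V(p_a)+W_i\qquad(i\in J_a).\tag{12}$$
A pair belongs to $J_a$ if both its words begin with $a$ and their second letters differ. This has probability at least $\rho^3$. By Chebyshev's inequality, all $|J_a|\ge\rho^3m/4$, except with probability $\varepsilon/2$.

The first letters are independent of the $z_i$. Given the $z_i$ and $|J_a|$, the set $J_a$ is therefore a uniformly random subset of $I$ of that size. The mean of $W_i$ over $J_a$ differs from its mean over $I$ by a vector of expected squared norm at most $4L^2/|J_a|$. By Markov's inequality and the choice of $m$, all $k$ of these differences have norm below $1/(4L)$, except with a further probability $\varepsilon/2$.

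Let $\bar V_a$ be the mean of the left side of (12) over $J_a$. The unknown mean over $I$ cancels between two strips, and we obtain
$$\|\bar V_a-\bar V_1-V(p_a/p_1)\|_\infty<1/(2L).\tag{13}$$
Rounding each coordinate gives $p_a/p_1$, and $\sum_ap_a=1$ then gives $p$.

This rounding requires no factorization. Given finitely many positive integers, one can compute in polynomial time pairwise coprime integers $B>1$ such that each given integer is a product of their powers [13]. Apply this to the numerators and denominators of the observed differences, and extract roots so that no $B$ is a perfect power. Then $\bar V_a-\bar V_1=\sum_B\mu_BV(B)$ with known rationals $\mu_B$.

Let $\theta_\ell$ be the exponent of the prime $\ell$ in $p_a/p_1$. By (13), it vanishes unless $\ell$ divides some $B$. If $\ell$ and $\ell'$ divide the same $B$, with exponents $j,j'\le L$, then (13) gives
$$|j'\theta_\ell-j\theta_{\ell'}|<(j+j')/(2L)\le1.$$
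This integer is therefore zero. On the primes of $B$, the vector $\theta$ is thus a multiple of $V(B)$. The multiplier is an integer, because $B$ is not a perfect power, and by (13) it is the integer $[\mu_B]$ nearest to $\mu_B$. Hence $p_a/p_1=\prod_BB^{[\mu_B]}$. ∎

## 4. Symmetry of the masked ciphertext

In [2] it is proposed to transmit $x+\phi_w(q)$, so that $n$ can no longer be read from one amplitude. For the map (1), however, this adds a string of bits to its own reversal, and the length of the string remains visible.

Let $x=(0.b_1\cdots b_L)_2$ have independent fair bits, with $L\ge n$, and let $q\in[0,1)$ be arbitrary. The masked sample is
$$c=\sum_{j=1}^n\bar d_j2^{-j}+2^{-n}(\xi+q),\qquad \bar d_j=b_j+b_{n+1-j},\quad\xi=2^nx\bmod1.\tag{14}$$
In this section $c_1,\dots,c_L$ denote its fractional binary digits. For $M\le L$, say that $c$ *passes test $M$* if there are column sums $d_j\in\{0,1,2\}$ and carries $g_0,\dots,g_M\in\{0,1\}$ with
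$$d_j=d_{M+1-j},\qquad d_j=c_j+2g_{j-1}-g_j\qquad(1\le j\le M).\tag{15}$$
The test takes $O(M)$ steps: work inwards from both ends, keeping track of the feasible pairs of carries. By (14), $c$ always passes test $n$.

**Theorem 5.** *The largest $M\le L$ for which $c$ passes test $M$ equals $n$ with probability at least $1-Ce^{-n/C}$, where $C$ is an absolute constant.*

*Proof.* Let $M=n+t$ with $t\ge1$. We bound the probability of passing in two ways.

*Large $t$.* Given $b_1,\dots,b_n$, the string $c_1\cdots c_n$ takes at most two values, and each string $c_1\cdots c_M$ has probability at most $2^{-t}$. Fix $c_1\cdots c_n$.

For each $j\le n$, the condition $0\le d_j\le2$ excludes one of the four values of $(g_{j-1},g_j)$. Grouping the carries in pairs shows that $(d_1,\dots,d_h)$ has at most $2\cdot3^{h/2}$ values for $h\le n$.

If $t\le n$, the last $t$ digits are determined by $d_1,\dots,d_t$ and $g_M$. If $t>n$, all digits are determined by $d_1,\dots,d_{\lceil M/2\rceil}$ and $g_M$, and the sums beyond $d_n$ have at most $3^{(t-n+1)/2}$ values. In either case at most $8\cdot3^{t/2}$ strings pass, so
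$$\Pr(c\text{ passes test }n+t)\le16(\sqrt3/2)^t.\tag{16}$$

*Small $t$.* Write $i^*=M+1-i$. Suppose that $(c_i,c_{i^*})=(0,1)$. The equation $d_i=d_{i^*}$ then allows only the following transitions from $(g_{i-1},g_{i^*})$ to $(g_i,g_{i^*-1})$:
$$(1,1)\to(0,1),\qquad(0,1)\to(0,0),\qquad(1,0)\to(1,0).$$
Three consecutive such steps must end in $(1,0)$. From that state, the digit pair $(1,1)$ would require a column sum of 3. Hence test $M$ fails whenever, for some $j$,
$$c_{j-3}c_{j-2}c_{j-1}c_j=0001\quad\text{and the four mirror digits are all }1.\tag{17}$$

Let $t\le n/4$ and $t+5\le j\le n/2-1$. Let $E_j$ be the event that
$$(\bar d_{j-3},\dots,\bar d_{j+1})=(1,1,1,2,2),\qquad(\bar d_{j-t-4},\dots,\bar d_{j-t})=(0,1,1,1,1).$$
The two conditions agree wherever they overlap. The sums $\bar d_i$ with $i\le n/2$ are independent, so $\Pr(E_j)\ge2^{-13}$.

The first condition sends a carry into column $j$ of (14), and produces the digits $0001$ in (17). The second condition, reflected by $\bar d_i=\bar d_{n+1-i}$, puts the sums $1,1,1,1,0$ in columns $M+1-j,\dots,M+5-j$. The last of these columns emits no carry, so the four mirror digits are 1. Thus $E_j$ implies (17).

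There are at least $n/4-6$ admissible values of $j$, and each $E_j$ shares variables with a bounded number of the others. At least $n/C-C$ of these events can therefore be chosen on disjoint sets of variables. So test $n+t$ is passed with probability at most $Ce^{-n/C}$. Summing this bound over $t\le n/4$, and (16) over $t>n/4$, completes the proof. ∎

## 5. Countermeasures left open by the attacks

### 5.1 Preserving area and rounding the ciphertext

Theorem 1 needs $\pi\ne p$, and Theorem 4 needs exact amplitudes. An area-preserving secret map with rounded output escapes both, and we have no polynomial-time attack on it. In that case each interval $\phi_w[0,1]$ has probability equal to its length, so the bias used in Section 2 is absent. This is not a proof of security.

### 5.2 Increasing the number of strips

The attacks are polynomial for fixed $k$ and $\rho$, with exponents that depend on them. They do not dispose of maps with many strips, such as the discretized maps of [3] with long keys.

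### 5.3 Masking with an independent signal

Theorem 5 recovers $n$ for the map (1). It does not recover the generator of $x$ or the masked plaintext. The symmetry it uses disappears if an independent uniform mask is added modulo 1. The secrecy then comes entirely from the mask, and the Baker map is superfluous.

## 6. Conclusions

The attack of [2] on the public Baker map has been extended to secret maps and to masked ciphertexts. For a fixed number of strips, a map that is not close to preserving area leaks its parameters digit by digit, even at essentially the lowest precision that allows decryption. The same holds for the tent-map cipher of [5]. With exact arithmetic, rational parameters leak whether or not area is preserved, and masking with the encryption signal does not hide the iteration number.

These results are proved for an ideal encryption signal. Their constants have not been optimized, so no running time is claimed for a particular parameter set such as $n=75$. The main lesson is that sensitivity to every digit of the key gives no protection when the digits can be tested one at a time.
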